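# Regular Black Holes with Independent Mass and Charges in a Fixed $Y(R)F^2$ Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the polynomial Lagrangian $R-(1-\ell^6R^3)^nF^2$, for any fixed integer $n\ge1$, has regular black holes whose mass, electric charge and magnetic charge vary independently over an unbounded open set. The solutions are exactly Reissner–Nordström outside the horizon. They have no point source or Cauchy horizon, their causal geodesics are complete, and their Kretschmann scalar never exceeds $1/(2\ell^4)$. The effective gravitational coupling changes sign inside the horizon. We show that, for any positive $Y$, independent mass and charge cannot be obtained with a regular center, nor with a complete centerless interior in which this coupling keeps its sign. Stability is not claimed.

## I. Introduction

A regular black hole metric resolves the singularity problem of a theory only if regularity survives a change of mass and charge. Bardeen's metric [1] solves Einstein's equations with nonlinear electrodynamics [2], but in such theories a regular center ties the mass to the charges [3]. Sert [4] obtained two regular black holes from the non-minimal coupling $Y(R)F^2$. They have the same limitation, since $Y$ is built from the mass and charge of the solution. Further restrictions on regular centers in this model were proved in [5,6]. In particular, Zhou [6] showed that such a center cannot carry both charges, and that for positive couplings one photon mode has negative squared speed arbitrarily close to it.

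Couplings to the full Riemann tensor do better [7,8]. Cano and Murcia [8] found regular solutions for every mass and every nonzero electric charge. Their black holes retain a Cauchy horizon and a point source, and at fixed charge the curvature grows without bound with the mass. Mass-independent curvature bounds are known from infinite towers of curvature terms in five or more dimensions [9], and from non-polynomial actions in four [10,11].

In this paper we obtain independent mass, two independent charges and a universal curvature bound, with no Cauchy horizon or source. The action is polynomial and four-dimensional. In the simplest case it adds the single term $\ell^6R^3F^2$ to Einstein–Maxwell theory. We know of no earlier construction with this combination of properties. Unlike [8], we need a lower bound on the charge.

By Penrose's theorem, such a spacetime must violate the null energy condition for the effective source. It has no center: the interior bounces and approaches de Sitter space. This picture is due to Frolov, Markov and Mukhanov [12], who used a thin shell. Centerless interiors were later obtained with phantom [13] and mimetic [14] scalars. Our solutions cross a zero of the effective Planck mass, as do Bronnikov's conformal continuations [15].

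## II. The Model and Its Field Equations

We use the action of [4] in Gaussian units ($\kappa^2=2$ there), with signature $(-+++)$:

$$I=\frac1{16\pi}\int\big[R-Y(R)F^2\big]*1,\qquad F^2=F_{ab}F^{ab}.\tag{1}$$

The effective squared Planck mass is

$$\Phi=1-Y_RF^2,\qquad Y_R=dY/dR.\tag{2}$$

The field equations are $dF=0$, $d(Y{*F})=0$ and

$$\Phi R_{ab}-\tfrac12Rg_{ab}+(g_{ab}\Box-\nabla_a\nabla_b)\Phi=2Y\big(F_{ac}F_b{}^c-\tfrac14g_{ab}F^2\big).\tag{3}$$

The trace of (3) is

$$3\Box\Phi+(\Phi-2)R=0.\tag{4}$$

The constraint imposed in [4] is the particular solution $\Phi=2$ (see [16]). We do not impose it.

In spherical symmetry, with areal radius $r$, the Maxwell equations give the radial fields $E=q_e/(Yr^2)$ and $B=q_m/r^2$. As in [6], we combine the charges into one function of curvature:

$$Z(R)=\frac{q_e^2}{Y}+q_m^2Y,\qquad \zeta=\frac Z{r^4}.\tag{5}$$

The right side of (3) then has mixed components $\zeta\,\mathrm{diag}(-1,-1,1,1)$, and (2) becomes

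$$u:=1-\Phi=\frac{2Z_R}{r^4}.\tag{6}$$

Our model is

$$Y(R)=(1-\ell^6R^3)^n,\qquad n=1,2,\dots,\tag{7}$$

where $\ell$ is a fixed length. Power-law couplings of this kind were considered in [17]. Since $Y(0)=1$ and $Y_R(0)=0$, every Einstein–Maxwell solution solves (3).

## III. Regular Black Hole Solutions

Write $q=(q_e^2+q_m^2)^{1/2}$ and $r_\pm=M\pm\sqrt{M^2-q^2}$.

**Theorem 1.** *For each $n$ there is a number $N=N(n)$ with the following property. Suppose that $|q_m|<|q_e|$, $q<M$, and*

$$q^3\ge N\ell M^2\quad(n=1),\qquad\qquad q^2M^{n-3}\ge N\ell^{\,n-1}\quad(n\ge2).\tag{8}$$

*Then the model (7) has a spherically symmetric solution on $\mathbb R^2\times S^2$ such that:*

1. *It consists of the region $r\ge r_1$ of the Kruskal extension of the Reissner–Nordström (RN) solution with parameters $(M,q_e,q_m)$, for some $r_1\in(r_-,r_+)$, joined to a future core and a past core.*
2. *The fields $g$, $F$ and $\Phi$ are $C^3$, and analytic away from the two junctions. The source-free field equations hold at every point.*
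3. *It is globally hyperbolic, and all timelike and null geodesics are complete.*
4. *Everywhere $0\le R<\ell^{-2}$ and $0\le R_{abcd}R^{abcd}\le\frac12\ell^{-4}$. Deep in the cores, the curvature tends to that of de Sitter space with $R=\ell^{-2}$.*

For every $n$, condition (8) holds at any fixed ratio $0<q/M<1$ once $M/\ell$ is large. For $n\ge4$ it also holds at any fixed nonzero charge once $M$ is large.

From now on $\ell=1$. In the core we take

$$g=-d\tau^2+a(\tau)^2dt^2+r(\tau)^2d\Omega^2,\tag{9}$$

and define $h=\dot a/a$, $k=\dot r/r$, the expansion $\theta=h+2k$, the shear $\sigma=h-k$, and the volume $V\propto ar^2$. We have $R^t{}_t=\dot h+\theta h$, and the angular Ricci component is $\dot k+\theta k+r^{-2}$. With (4), the spatial components of (3) become

$$\begin{aligned}(V\Phi h)^{\cdot}&=V\big[-\zeta+\tfrac16R(2\Phi-1)\big],\\ (V\Phi k)^{\cdot}&=V\big[\zeta-\Phi r^{-2}+\tfrac16R(2\Phi-1)\big].\end{aligned}\tag{10}$$

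We shall solve the system

$$\dot V=\theta V,\qquad \dot r=\tfrac13(\theta-\sigma)r,\tag{11a}$$

$$\dot\theta=\tfrac12R-\tfrac23\theta^2-\tfrac13\sigma^2-r^{-2},\tag{11b}$$

$$\ddot u+\theta\dot u=\tfrac13R(1+u),\tag{11c}$$

$$\dot\Sigma=V(\Phi r^{-2}-2\zeta),\qquad \Sigma=V\Phi\sigma,\tag{11d}$$

with $R=R(u,r)$ determined by (6). Equation (11b) says that this $R$ is the scalar curvature of (9). Equation (11c) is the trace (4), and (11d) is the difference of the equations (10). The remaining field equation is the $\tau\tau$ component,

$$\mathcal C:=\Phi\big[r^{-2}+\tfrac13(\theta^2-\sigma^2)\big]+\theta\dot\Phi-\zeta+\tfrac12uR=0.\tag{12}$$

By (6), $\dot\zeta=\frac12u\dot R-4k\zeta$. Using this and (11), one finds $\dot{\mathcal C}=-\frac43\theta\,\mathcal C$. A solution of (11) with RN initial data therefore satisfies all the field equations.

The proof rests on two observations. First, $R\propto\sqrt u$ near $u=0$, so a solution of (11c) can leave the RN branch $u=0$ at any radius $r_1$. Second, the shear $\Sigma/(V\Phi)$ diverges at $\Phi=0$ unless $\Sigma$ vanishes there. We use $r_1$ to meet this one condition, which leaves the mass and charges free.

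### A. Construction of the core

The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ in our estimates depend only on $n$. We choose a number $\delta>0$ that is small relative to these constants, and then choose $N$ large.

**Step 1: the function $R(u,r)$.** For the model (7),

$$Z_R=\frac{3nR^2\,(q_e^2-q_m^2Y^2)}{(1-R^3)^{n+1}}.$$

Thus $Z_R/R^2$ is positive on $[0,1)$ and increases to infinity. For $u\ge0$, equation (6) has a unique root $R\in[0,1)$, which is analytic for $u>0$.

Put $\epsilon(r)=(q^2/r^4)^{1/(n+1)}$. We have $Z\asymp q^2/Y$, and $q_e^2-q_m^2Y^2\asymp q^2$ when $R\ge\frac12$. Hence (6) gives

$$\begin{aligned}R\le\tfrac12:&\quad u\lesssim\epsilon^{n+1}R^2,\qquad \zeta\lesssim\epsilon^{n+1};\\ R\ge\tfrac12:&\quad 1-R\asymp\epsilon\,u^{-\frac1{n+1}},\qquad \zeta\asymp\epsilon\,u^{\frac n{n+1}},\qquad 0<\frac{Z_R}{Z_{RR}}\lesssim1-R.\end{aligned}\tag{13}$$

**Step 2: the range of $r_1$.** Between the RN horizons,

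$$a^2=\frac{2M}r-1-\frac{q^2}{r^2},\qquad k=-\frac ar,\qquad \sigma=\frac{3Mr-r^2-2q^2}{ar^3}.\tag{14}$$

The numerator of $\sigma$ is negative at $r_-$ and positive at $M$ and $r_+$. So $\sigma$ has exactly one zero $r_\gamma\in(r_-,r_+)$, with $2q^2/(3M)<r_\gamma<M$. Also $\sigma\to+\infty$ as $r\to r_+$.

Let $r_b=r_\gamma$ if $n=1$, and $r_b=M$ if $n\ge2$. At $r=r_b$ the four quantities

$$M/r^3,\qquad \epsilon,\qquad r^{-2}/\epsilon,\qquad \sigma/\epsilon$$

tend to zero as $N\to\infty$, uniformly over (8):

- For $n=1$ they are at most $27/(8N^2)$, $9/(4N)$, $1/N$ and $0$, respectively.
- For $n\ge2$ this follows from $M^{n-1}>N$, $\epsilon<M^{-2/(n+1)}$, $M\epsilon\ge N^{1/(n+1)}$ and $\sigma\le2/M$.

The first three quantities do not increase with $r$. Moreover $\theta=\sigma+3k$ and $k^2\le2M/r^3$. Let $r_a$ be the smallest radius above $r_b$ at which $\sigma=\delta/2$. For large $N$, the RN data at every $r_1\in[r_b,r_a]$, marked by a subscript 1, obey

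$$|\theta_1|,|\sigma_1|\le\delta,\qquad \epsilon_1\le\delta^2,\qquad r_1^{-2}\le\delta\epsilon_1.\tag{15}$$

In addition, $\sigma_1\le\delta\epsilon_1$ when $r_1=r_b$.

**Step 3: leaving the RN branch.** Set $\tau=0$, $V=1$ and $u=\dot u=0$ at $r_1$. For increasing $u$, equation (11c) is equivalent to

$$(V\dot u)^2=\frac23\int_0^uV^2R\,(1+u')\,du'.\tag{16}$$

Let $\xi=u^{1/4}$. Since $Z_R$ has a double zero at $R=0$, we can write $R=\xi^2\rho(\xi^2,r)$ with $\rho$ analytic and $\rho(0,r)>0$. Then (16) reads

$$\frac{d\tau}{d\xi}=\frac{4V}w,\qquad w(\xi)^2=\frac83\int_0^1s^5\,\big[V^2\rho\,(1+u)\big](s\xi)\,ds.$$

For $y=(\tau,V,r,\theta,\Sigma)$, the system becomes

$$y(\xi)=y(0)+\int_0^\xi\frac{4V}{w}\,G(\xi',y)\,d\xi',$$

where $G$ is the analytic expression for $\dot y$ given by (11). Because $w(0)>0$, the integrand is a Lipschitz functional of $y$, in the supremum norm, near the constant function $y(0)$. The right side is therefore a contraction on bounded holomorphic functions in a small disc. Its fixed point depends continuously on $r_1$.

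Since $d\tau/d\xi>0$ at $\xi=0$, this solution is analytic in $\tau$ up to $\tau=0$. There $u$ vanishes to order $\tau^4$ and $R$ to order $\tau^2$. By (11), $\theta$ and $\sigma$ depart from their RN values no earlier than order $\tau^3$, and $a$ and $r$ no earlier than order $\tau^4$. Thus $g$, $F$ and $\Phi$ are $C^3$ across the junction. Every term of (3) is continuous there, so there is no shell.

**Step 4: reaching $\Phi=0$.** For the moment, replace $\sigma=\Sigma/(V\Phi)$ in (11a,b) by its truncation to $[-2\delta,2\delta]$. This changes nothing near $\tau=0$. We follow the solution while $u<1$ and $\tau\le8$.

Since $R<1$, equation (11b) keeps $\theta<\sqrt3/2$. While $r\ge r_1/2$ and $-2\delta\le\theta\le0$, it also gives $\dot\theta\ge-8\delta^2$. For small $\delta$, therefore, $\theta$ cannot fall to $-2\delta$, nor $r$ to $r_1/2$, by time 8. Hence

$$-2\delta<\theta<\tfrac{\sqrt3}2,\qquad V\asymp1,\qquad r\asymp r_1,\qquad \zeta\lesssim\epsilon_1.\tag{17}$$

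By (11c), $V\dot u$ increases. The ratio $p=\dot u/(1+u)$ obeys $\dot p=R/3-\theta p-p^2$, so $0<p<1$. These bounds prevent any breakdown of the solution.

By (13), $R\ge\frac12\min\{1,(u/u_*)^{1/2}\}$ for some $u_*\asymp\epsilon_1^{n+1}$. Equation (16) then gives $\dot u\gtrsim u^{3/4}u_*^{-1/4}$ for $u\le u_*$, so $u$ reaches $u_*$ in a time $O(u_*^{1/2})=O(\delta^2)$. From then on $\ddot u+\dot u\ge\frac16$. A time $s$ later we have $\dot u\ge(1-e^{-s})/6$ and $u>(s-1)/6$. Therefore $u$ reaches 1 at a time $\tau_0<8$. Since $p<1$, reaching $u=\frac12$ takes $s\ge\frac18$, and so

$$1\lesssim\dot u\le1+u\qquad\text{for }u\ge\tfrac12.\tag{18}$$

**Step 5: choosing $r_1$.** Integration of (11d) gives

$$\Sigma(\tau_0)=\sigma_1-J,\qquad J=\int_0^{\tau_0}V(2\zeta-\Phi r^{-2})\,d\tau.\tag{19}$$

The passage from $u=\frac12$ to $u=1$ lasts at least $\frac14$, and $\zeta\asymp\epsilon_1$ during it. Throughout, $0<\zeta\lesssim\epsilon_1$ and $r^{-2}\lesssim\delta\epsilon_1$. Hence $J\asymp\epsilon_1$.

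At $r_1=r_b$ we have $\sigma_1\le\delta\epsilon_1$, so $\Sigma(\tau_0)<0$. At $r_1=r_a$ we have $\sigma_1=\delta/2$ and $J\lesssim\delta^2$, so $\Sigma(\tau_0)>0$.

The truncated system is locally Lipschitz for $0<u<1$, so the value of $\Sigma$ at any fixed $u<1$ is continuous in $r_1$. By (18), $d\Sigma/du$ is uniformly bounded near $u=1$. Thus $\Sigma(\tau_0)$ is also continuous in $r_1$, and it vanishes for some $r_1\in(r_b,r_a)$. We fix this value.

Integrating (11d) backwards now gives $|\Sigma|\lesssim\epsilon_1(\tau_0-\tau)$. From (18) and $\tau_0<8$ we have $\Phi\gtrsim\tau_0-\tau$. Consequently

$$|\sigma|\lesssim\epsilon_1\le\delta^2.\tag{20}$$

The truncation is never active, and we have solved the true system on $[0,\tau_0)$.

**Step 6: crossing $\Phi=0$.** By (18) we may use $\Phi$ as the independent variable. Now let $y=(\tau,V,r,\theta,\dot u)$, which has a limit $y_0$ at $\Phi=0$. The equations have the form

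$$\frac{dy}{d\Phi}=G_1(\Phi,y,\sigma),\qquad \frac{d(\Phi\sigma)}{d\Phi}=G_2:=\frac{\Phi(r^{-2}-\theta\sigma)-2\zeta}{\dot\Phi},$$

with $G_1$ and $G_2$ analytic. Our solution has bounded $\sigma$, so it satisfies

$$y(\Phi)=y_0+\Phi\int_0^1G_1|_{s\Phi}\,ds,\qquad \sigma(\Phi)=\int_0^1G_2|_{s\Phi}\,ds.\tag{21}$$

In particular, $\sigma$ tends to $\sigma_0=(2\zeta/\dot u)|_{\tau_0}$.

The derivative $\partial G_2/\partial\sigma$ vanishes at $\Phi=0$. Take the norm $\sup|y|+\gamma\sup|\sigma|$, with $\gamma$ so small that $\gamma|\partial_yG_2|\le\frac14$ near $(y_0,\sigma_0)$. On a sufficiently small range of $\Phi$, the map (21) is then a contraction on a ball around $(y_0,\sigma_0)$. This holds both for continuous functions of $\Phi\ge0$ and for holomorphic functions on a disc. By uniqueness the two fixed points agree, so the solution continues analytically through $\Phi=0$.

**Step 7: the expanding phase.** For $\tau>\tau_0$ let $\chi=-\Phi$, which is positive and increasing by (11c). As long as $r>r(\tau_0)/2$, equations (13) and (15) give

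$$R=1-O(\epsilon),\qquad \zeta\lesssim\epsilon(1+\chi),\qquad r^{-2}\lesssim\epsilon\lesssim\epsilon_1.$$

Equations (10) then imply

$$(V\chi h)^{\cdot},\ (V\chi k)^{\cdot}=V(1+2\chi)\big[\tfrac16+O(\epsilon)\big],\qquad (V\chi\sigma)^{\cdot}=V(1+2\chi)\,O(\epsilon).\tag{22}$$

All three products vanish at $\tau_0$. Hence $h,k>0$, so $r$ increases and the estimates persist. Also $|\sigma|\lesssim\epsilon_1\theta$.

The arguments for $\theta<\sqrt3/2$ and for (18) still apply. No variable can diverge in finite time, and $R$ stays below 1. The solution therefore exists for all $\tau\ge0$, and (20) holds throughout.

In this phase $\dot\theta\ge\frac14-\frac23\theta^2$, so $\theta$, $h$ and $k$ are eventually bounded away from zero. Thus $r\to\infty$, $\epsilon\to0$ and $R\to1$. By (22), $\sigma/\theta$ is a quotient of two integrals. The denominator diverges and the ratio of the integrands tends to zero, so $\sigma\to0$. Finally, (11b) gives $\theta\to\sqrt3/2$.

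We attach this core at $r=r_1$ in the black hole region, and its time reverse in the white hole region. This proves parts 1 and 2.

### B. Curvature and completeness

To bound the curvature we need $\dot\sigma$. By (11d),

$$\dot\sigma=r^{-2}-\theta\sigma-D/\Phi,\qquad D=\dot\Phi\sigma+2\zeta.$$

For $|\Phi|\ge\frac12$, the bound $\dot u\le1+u$ and (13) give $\dot\sigma=O(\epsilon+|\sigma|)$. For $|\Phi|\le\frac12$ we use

$$(\Phi D)^{\cdot}=\Phi\big[\ddot\Phi\sigma+\dot\Phi(r^{-2}-\theta\sigma)+2\dot\zeta\big].$$

Here $\dot R=(Z_R/Z_{RR})(\dot u/u+4k)=O(\epsilon_1)$ by (13). Hence $\dot\zeta$, and with it the whole bracket, is $O(\epsilon_1)$. Since $|\dot\Phi|\asymp1$, integration from $\tau_0$ gives $|\Phi D|\lesssim\epsilon_1\Phi^2$. So $\dot\sigma=O(\epsilon_1)$ throughout the core.

The independent orthonormal components of the Riemann tensor are therefore

$$\dot h+h^2,\ \ \dot k+k^2=\frac R6-\frac{\theta^2}9+O(\epsilon_1),\qquad hk,\ \ k^2+r^{-2}=\frac{\theta^2}9+O(\epsilon_1).\tag{23}$$

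With $0\le R<1$ and $\theta^2<\frac34$, we obtain

$$\begin{aligned}R_{abcd}R^{abcd}&=4\big[(\dot h+h^2)^2+2(\dot k+k^2)^2+2h^2k^2+(k^2+r^{-2})^2\big]\\&\le12\big(\tfrac1{36}+\tfrac1{144}\big)+O(\epsilon_1)<\tfrac12.\end{aligned}$$

In the RN region the curvature components are $O(M/r_b^3+q^2/r_b^4)$, which is small by Step 2. As $\tau\to\infty$, the errors in (23) vanish and all four components tend to the de Sitter value $\frac1{12}$. This proves part 4.

In the RN black hole region the Kruskal coordinates are $U_\pm=e^{\kappa_+(\eta\pm t)}$, where $d\eta=d\tau/a$ and $\kappa_+$ is the surface gravity. The same formula extends them over the core, where $\eta$ is bounded because $a$ grows exponentially. The space of symmetry spheres is thus conformal to a domain $\{U_+U_-<c\}$, $c>0$, of two-dimensional Minkowski space. Since the spheres are compact, $U_++U_-=0$ is a Cauchy surface.

A causal geodesic in a core obeys

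$$(d\tau/d\lambda)^2=\mu+p_t^2/a^2+L^2/r^2,\qquad \mu\in\{0,1\},$$

with $p_t$ and $L$ constant. Both $a$ and $r$ are bounded below, so reaching $\tau=\infty$ takes infinite affine parameter. In each time direction, a causal geodesic in the RN region is either complete or reaches $r=r_1$. In the latter case it enters a core and stays there. This proves part 3 and completes the proof of Theorem 1. ∎

### C. Dual solutions and energy conditions

The function $Z$ is invariant under the duality $Y\to1/Y$, $q_e\leftrightarrow q_m$ of [18]. Theorem 1 therefore holds, with the same metrics, for $Y=(1-\ell^6R^3)^{-n}$ and $|q_e|<|q_m|$. In this dual model $E^2+B^2\le q^2/r^4$, so the field strength is uniformly bounded. In the polynomial model $YE$ and $B$ are bounded, while $E$ is finite at every point but grows as $\tau\to\infty$.

Define the effective source by $G_{ab}=8\pi T_{ab}$, with energy density $\varrho$, radial pressure $p_\parallel$ and tangential pressure $p_\perp$. In the RN region it satisfies all the standard energy conditions. In the core, (23) gives

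$$8\pi(\varrho+p_\parallel)=-\tfrac13\big(R-\tfrac43\theta^2\big)+O(\epsilon_1),$$

$$8\pi(\varrho+p_\parallel+2p_\perp)=-\big(R-\tfrac23\theta^2\big)+O(\epsilon_1).$$

The null condition fails just after the junction, where $R\ge\frac12$ while $\theta=O(\delta)$. The strong condition fails there and wherever $u\ge\frac12$. Both violations are confined to the cores.

Zhou [6] found that the extraordinary photon has squared angular speed

$$c_\perp^2=\frac{YT+4Y_R^2B^2}{YT-4Y_R^2E^2},\qquad T=-Y_{RR}F^2.$$

He proved that $c_\perp^2<-1$ at points arbitrarily close to any charged center with bounded curvature and $Y,\Phi>0$. In our cores with $n=1$ and $q_m=0$, the same expression equals

$$c_\perp^2=\frac{1-R^3}{1+2R^3}\in(0,1).$$

This particular obstruction is thus absent from the simplest model.

### D. Why $\Phi$ has to vanish

Now let $Y$ be any coupling that is smooth and positive at the curvatures attained for $r>0$. A static spherical metric, continued through its horizons, can be written as

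$$g=-A(x)\,dv^2+2\,dv\,dx+r(x)^2d\Omega^2.$$

Here $x$ is an affine parameter on ingoing radial light rays. In a regular black hole these rays either continue for all $x$ or reach a center.

**Theorem 2.**

*(a) If a solution has nonconstant $r>0$ for all $x\in\mathbb R$, then $\Phi$ has a zero.*

*(b) Consider a smooth family of solutions with parameter $\lambda$ and fixed charges. Suppose each has a center $r=0$, near which $A$, $A'$, $r$, $r'$, the curvature component $r''/r$, and their $\lambda$-derivatives are bounded. Suppose that as $x\to\infty$*

$$r=x+O(x^{-1}),\qquad A=1-\frac{2M}x+O(x^{-2}),\qquad \Phi=\Phi_\infty+O(x^{-2}),$$

*where $\Phi_\infty\ne0$ is fixed and the expansions may be differentiated in $x$ and $\lambda$. Then $M$ does not depend on $\lambda$.*

Part (b) is the analogue for (1) of the mass–charge relation in [3]. It does not assume $\Phi=2$.

*Proof.* Put $S=\Phi r^2$. The field equations reduce to the Euler–Lagrange equations of $\mathcal L=\mathcal T+\mathcal U$ for $(A,r,\Phi,R)$, together with the constraint $\mathcal T=\mathcal U$, where

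$$\mathcal T=S'A'+A(2\Phi r'^2+4rr'\Phi'),\qquad \mathcal U=2\Phi+(1-\Phi)r^2R-2Z/r^2.$$

Variation of $A$ gives $S''=2\Phi r'^2+4rr'\Phi'$, that is,

$$\Phi''=-2(r''/r)\,\Phi.\tag{24}$$

(a) If $\Phi$ has no zero, then $\vartheta=S'/S$ is defined on all of $\mathbb R$, and (24) gives

$$\vartheta'=-(\Phi'/\Phi)^2-2(r'/r)^2\le-\vartheta^2/3.$$

A nonzero value of $\vartheta$ would force a divergence at finite $x$ in one direction. So $\vartheta\equiv0$, and then $r'\equiv0$, a contradiction.

(b) On solutions, $\mathcal L=2\mathcal T=2(AS')'$. The Euler–Lagrange equations also give

$$\partial_\lambda\mathcal L=\Big(\frac{\partial\mathcal L}{\partial A'}A_\lambda+\frac{\partial\mathcal L}{\partial r'}r_\lambda+\frac{\partial\mathcal L}{\partial\Phi'}\Phi_\lambda\Big)',$$

where a subscript $\lambda$ denotes $\partial_\lambda$. Subtracting the two expressions for $\partial_\lambda\mathcal L$ shows that

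$$\omega=A'S_\lambda-S'A_\lambda-2Ar\,(r\Phi'_\lambda+2\Phi r'_\lambda)$$

is independent of $x$. Near the center, (24) and its $\lambda$-derivative are linear equations with bounded coefficients. So $\Phi$, $\Phi'$, $\Phi_\lambda$ and $\Phi'_\lambda$ are bounded there, and $\omega\to0$ as $r\to0$. At infinity, $\omega\to4\Phi_\infty\,dM/d\lambda$. Hence $dM/d\lambda=0$. ∎

## IV. Conclusion

Each of the fixed couplings $Y=(1-\ell^6R^3)^n$ has a three-parameter family of regular black holes. This removes the tuning of the Lagrangian needed in [4] and admits dyonic solutions. The black holes have no Cauchy horizon or point source, and all obey the same curvature bound.

The result has three limitations. First, it covers only the range (8), whose constant we have not evaluated. Neutral and extremal black holes, and those with $|q_e|=|q_m|$, are excluded.

Second, evolution from $R=0$ is not unique, because $Y_{RR}(0)=0$. The singular RN interior also solves the field equations. The radius $r_1$ is selected by regularity and is not determined by the initial data.

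Third, the graviton kinetic term has the wrong sign where $\Phi<0$, and by (11d) a generic change of the shear is singular at $\Phi=0$. This behavior is familiar from Starobinsky's work [19], and we do not expect the cores to be stable. Theorem 2 shows that, under its hypotheses, no other positive $Y(R)$ can free the mass from the charges while avoiding a zero of $\Phi$.

## References

[1] J. M. Bardeen, in *Proceedings of GR5*, Tbilisi (1968), p. 174.

[2] E. Ayón-Beato and A. García, Phys. Lett. B **493**, 149 (2000).

[3] A. Bokulić, T. Jurić and I. Smolić, arXiv:2510.23711.

[4] Ö. Sert, J. Math. Phys. **57**, 032501 (2016), arXiv:1512.01172.

[5] A. Bokulić, T. Jurić, L. Kanai Pejić, F. Požar and I. Smolić, arXiv:2606.13773.

[6] Y. Zhou, arXiv:2611.24634.

[7] A. B. Balakin, J. P. S. Lemos and A. E. Zayats, Phys. Rev. D **93**, 024008 (2016).

[8] P. A. Cano and Á. Murcia, arXiv:2006.15149.

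[9] P. Bueno, P. A. Cano and R. A. Hennigar, arXiv:2403.04827.

[10] J. Borissova and R. Carballo-Rubio, arXiv:2602.16773.

[11] A. Colléaux, arXiv:2608.17158.

[12] V. P. Frolov, M. A. Markov and V. F. Mukhanov, Phys. Rev. D **41**, 383 (1990).

[13] K. A. Bronnikov and J. C. Fabris, Phys. Rev. Lett. **96**, 251101 (2006).

[14] A. H. Chamseddine and V. Mukhanov, Eur. Phys. J. C **77**, 183 (2017).

[15] K. A. Bronnikov, J. Math. Phys. **43**, 6096 (2002).

[16] Ö. Sert, arXiv:2612.32556.

[17] T. Dereli and Ö. Sert, Mod. Phys. Lett. A **26**, 1487 (2011).

[18] Ö. Sert, Mod. Phys. Lett. A **28**, 1350049 (2013).

[19] A. A. Starobinsky, Sov. Astron. Lett. **7**, 36 (1981).
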